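\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,paralist}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bk}{\boldsymbol{k}}
\allowdisplaybreaks

\title[A short proof of full-horseshoes for GSNS]{A short proof of the existence of full-horseshoes for Galerkin truncations of the 2D stochastic Navier-Stokes equation}
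\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic flow; full-horseshoes; two-point motion; Lyapunov exponents; shattered sets}
\subjclass[2020]{37H05, 37H15, 60H10.}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Huang and Zhang that Galerkin truncations of the 2D Navier-Stokes equation with hypoelliptic forcing and small viscosity have full-horseshoes. The proof uses no entropy theory and no Pesin theory. It rests on one drift inequality for pairs of trajectories and one induction on arcs. With an additional control argument, we also show that the two balls carrying the horseshoe can be prescribed, as Huang and Zhang conjectured.
\end{abstract}
\maketitle

\section{Introduction}

Randomly forced fluids are expected to be chaotic at small viscosity. A basic model on which this can be tested is the Galerkin truncation of the 2D stochastic Navier-Stokes equation on the torus (GSNS for short). E and Mattingly \cite{EM} showed that forcing a few modes already makes its stationary measure unique, and Hairer and Mattingly \cite{HM} obtained the corresponding result without truncation. Bedrossian, Blumenthal and Punshon-Smith \cite{BBP1} reduced the positivity of the top Lyapunov exponent to H\"ormander's condition for the projective process. Bedrossian and Punshon-Smith \cite{BP} then verified that condition for GSNS.

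Building on this and on the work of Huang and Lu \cite{HL}, Huang and Zhang \cite{HZ} proved that GSNS has full-horseshoes: along a random set of times of positive density, every itinerary between two fixed balls is followed by some trajectory. They first obtain positive entropy from Pesin's formula on $\R^d$ \cite{Bi}. They then use the relative Pinsker factor, the Karpovsky-Milman-Alon lemma, measurable selection and the narrow topology of random measures. The purpose of this paper is to prove their theorem without these tools.

Later results on random horseshoes concern other systems. Huang and Zhang \cite{HZ2} treat Lagrangian flows by adding invariant manifold theory to \cite{HZ}. Lamb, Tenaglia and Turaev \cite{LTT1,LTT2} treat non-uniformly expanding maps, and Tenaglia \cite{Te} treats the random standard map. The last three papers let small sets grow to a fixed scale, using large deviations together with hyperbolic times or Pesin charts. They also control the geometry of the returns, which is not required here.

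Let us describe the model. Fix a positive integer $N$ and put
\begin{align*}
\Z^2_{0,N}&=\{\bk\in\Z^2: 0<\max\{|k_1|,|k_2|\}\leq N\},\\
\Z^2_{+,N}&=\{\bk\in\Z^2_{0,N}: k_2>0,\text{ or }k_2=0\text{ and }k_1>0\}.
\end{align*}
The unknowns are the cosine and sine coefficients $q_{(\bk,1)},q_{(\bk,2)}$, $\bk\in\Z^2_{+,N}$, of the vorticity. They form a point of $\R^d$ with $d=4N(N+1)$. Write $q_{\bk}=q_{(\bk,1)}+\mathrm{i}q_{(\bk,2)}$ and $q_{-\bk}=\overline{q_{\bk}}$. Then the equations $(1.3_N)$-$(1.4_N)$ of \cite{HZ} read, for $\bk\in\Z^2_{+,N}$,
\begin{align}
\label{eq:gsns}
\dot q_{\bk}=\frac12\sum_{\substack{\bi+\bj=\bk\\ \bi,\bj\in\Z^2_{0,N}}}c_{\bi,\bj}\,q_{\bi}q_{\bj}-\epsilon|\bk|^2q_{\bk}+\frac{e_{(\bk,1)}}{2}\dot W^{(\bk,1)}-\mathrm{i}\,\frac{e_{(\bk,2)}}{2}\dot W^{(\bk,2)}.
\end{align}
Here $\epsilon>0$ is the viscosity, $c_{\bi,\bj}=(i_2j_1-i_1j_2)(|\bj|^{-2}-|\bi|^{-2})$, and the real constants $e_{(\bk,1)},e_{(\bk,2)}$ are either both zero or both nonzero. The $d$ independent Wiener processes are the coordinates of $\Omega=C_0([0,+\infty),\R^d)$, which carries the topology of locally uniform convergence and the Wiener measure $\PP$. We denote by $\Phi^t_\omega:\R^d\to\R^d$ the stochastic flow of \eqref{eq:gsns}.

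\begin{definition}
The set $\mathcal K_N=\{\bk\in\Z^2_{+,N}:e_{(\bk,1)}e_{(\bk,2)}\neq0\}$ of forced modes is \emph{hypoelliptic} if $\bigcup_{n\geq0}\mathcal Z^n=\Z^2_{0,N}$, where $\mathcal Z^0=\mathcal K_N\cup(-\mathcal K_N)$ and
$$\mathcal Z^n=\{\bi+\bj\in\Z^2_{0,N}:\bi\in\mathcal Z^{n-1},\ \bj\in\mathcal Z^0,\ c_{\bi,\bj}\neq0\}.$$
\end{definition}

The main theorem of \cite{HZ} is the case $\tau=1$ of the following statement, which also includes the refinements in \cite[Remarks 1.4 and 1.5]{HZ}. All balls have positive radius, and $\Z_+=\{0,1,2,\dots\}$.

\begin{thm}
\label{thm:main}
Let $N\geq392$ and let $\mathcal K_N$ be hypoelliptic. There is $\epsilon_0>0$ such that for all $\epsilon\in(0,\epsilon_0)$ and $\tau>0$, the flow $\Phi$ has full-horseshoes on some pair $(U_1,U_2)$ of disjoint closed balls of $\R^d$. That is, there is $b>0$ such that for $\PP$-a.s. $\omega$ some set $J(\omega)\subset\Z_+$ satisfies
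\begin{enumerate}[(a)]
\item the limit $\lim_{n\to+\infty}\frac1n|J(\omega)\cap\{0,\dots,n-1\}|$ exists and is at least $b$;
\item for each $s\in\{1,2\}^{J(\omega)}$, some $x_s\in\R^d$ has $\Phi^{j\tau}_\omega(x_s)\in U_{s(j)}$ for all $j\in J(\omega)$.
\end{enumerate}
\end{thm}

\begin{rem}
Like \cite{HZ}, we start from the theorem of \cite{BP}, recalled as Proposition \ref{prop:BP}. Besides the positivity of the exponent, we use the H\"ormander condition from which \cite{BP} derives it, so this input already underlies \cite{HZ}. No result of \cite{HL,HZ} is used. We do not reprove the criterion \cite[Proposition 5.6]{HZ} for general flows, whose hypotheses are different.
\end{rem}

The proof has three steps. First, the function $V(x,y)=|x|^2+\log^+(1/|x-y|)$ decreases in the mean along a pair of trajectories, unless $x$ lies in a fixed ball and $y$ is at a definite distance from $x$. Such repulsion from the diagonal is a known consequence of a positive exponent; see \cite{BS,DKK,BBP2}.

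Second, we count the sets of times at which the points of an arc realize all itineraries. If the arc has a piece in each ball, its count is at least the sum of the counts of the two pieces. This is the recursion in Pajor's form of the Sauer-Shelah lemma \cite{Pa}, as used by Mendelson and Vershynin \cite[Proposition 10]{MV}. The point of this paper is that the two facts combine in a single induction: at each step either $V$ drops by $1$ in the mean, or the arc splits and the logarithm of the count gains $\log2$. Only the endpoints of an arc are ever estimated, so its shape plays no role.

Third, we pass from finite to infinite sets of times by averaging. This idea is taken from \cite[Section 5]{HZ}. Since $\Phi$ is continuous in $\omega$, ordinary weak convergence is enough to carry it out.

The same induction also proves the conjecture stated in the introduction of \cite{HZ}.

\begin{thm}
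\label{thm:any}
In Theorem \ref{thm:main}, one can take for $(U_1,U_2)$ any pair of disjoint closed balls of $\R^d$, with $b$ depending on the pair.
\end{thm}

The paper is arranged as follows. Section \ref{sec:flow} collects the facts about the flow that we need. Section \ref{sec:drift} proves the drift inequality, Section \ref{sec:weak} contains the induction, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:any} proves Theorem \ref{thm:any} and is not needed for Theorem \ref{thm:main}.

\section{Stochastic flow and Lyapunov exponent}
\label{sec:flow}

In this section, we record elementary properties of GSNS and state the result of \cite{BP}.

\subsection{Stochastic flow}
Equation \eqref{eq:gsns} has the form
$$\dd x_t=\big(B(x_t,x_t)-\epsilon Ax_t\big)\dd t+Q\,\dd W_t,$$
where $A\geq\mathrm{Id}$ and $Q$ are diagonal matrices and $B$ is symmetric and bilinear. Since $c_{\bi,\bj}+c_{\bj,\bk}+c_{\bk,\bi}=0$ whenever $\bi+\bj+\bk=0$, we have
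\begin{align}
\label{eq:cons}
\langle B(x,x),x\rangle=0.
\end{align}

The equation can be solved for every $\omega\in\Omega$. Indeed, with $w=Q\omega(t)$ and $u=x_t-w$ it becomes the ordinary differential equation $\dot u=B(u+w,u+w)-\epsilon A(u+w)$. By \eqref{eq:cons}, $|\frac{\dd}{\dd t}|u|^2|\leq C(1+|u|^2)$ with $C$ depending only on a bound for $|w|$, so solutions do not blow up in either time direction. Hence each $\Phi^t_\omega$ is a diffeomorphism of $\R^d$, and $\Phi^t_\omega x$, $(\Phi^t_\omega)^{-1}x$ and $\dd_x\Phi^t_\omega$ are continuous in $(t,\omega,x)$. The map $\Phi^t_\omega$ depends only on $\omega|_{[0,t]}$, and $\Phi^{t+s}_\omega=\Phi^s_{\theta^t\omega}\circ\Phi^t_\omega$, where $\theta^t\omega=\omega(t+\cdot)-\omega(t)$. For $t>0$ the shift $\theta^t$ is continuous, preserves $\PP$ and is ergodic, and $\theta^t\omega$ is independent of $\omega|_{[0,t]}$.

Write $x_t=\Phi^t_\omega x$. It\^o's formula and \eqref{eq:cons} give
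\begin{align}
\label{eq:energy}
\EE|x_t|^2\leq e^{-2\epsilon t}|x|^2+C_0,\qquad C_0:=\operatorname{tr}(Q^2)/(2\epsilon).
\end{align}
For $y\neq x$, the difference $z_t=\Phi^t_\omega y-\Phi^t_\omega x$ solves $\dot z=2B(x_t,z)+B(z,z)-\epsilon Az$. For $v\neq0$, the vector $z_t=(\dd_x\Phi^t_\omega)v$ solves the same equation without the term $B(z,z)$. By \eqref{eq:cons}, in both cases
\begin{align}
\label{eq:log}
\log\frac{|z_T|}{|z_0|}=\int_0^Th\Big(x_t,\frac{z_t}{|z_t|}\Big)\dd t,\qquad h(x,v):=\langle2B(x,v)-\epsilon Av,v\rangle.
\end{align}
There is a constant $C_1$ with $|h(x,v)|\leq C_1(1+|x|)$ for all unit vectors $v$.

\subsection{Lyapunov exponent}
The \emph{projective process} is the Feller process $(x_t,v_t)$ on $\R^d\times\mathbb S^{d-1}$, where $v_t=(\dd_x\Phi^t_\omega)v/|(\dd_x\Phi^t_\omega)v|$.

\begin{proposition}[Bedrossian and Punshon-Smith \cite{BP}]
\label{prop:BP}
Let $N\geq392$ and let $\mathcal K_N$ be hypoelliptic. There is $\epsilon_0>0$ such that the following hold for all $\epsilon\in(0,\epsilon_0)$.
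\begin{enumerate}[(a)]
\item The process $x_t$ has a unique stationary measure $\varrho$, and there is a constant $\lambda>0$ such that $\frac1t\log|\dd_x\Phi^t_\omega|\to\lambda$ for $\PP\times\varrho$-a.s. $(\omega,x)$.
\item The projective process satisfies the parabolic H\"ormander condition. In particular, by H\"ormander's theorem \cite{Ho}, its stationary measures are absolutely continuous with respect to volume on $\R^d\times\mathbb S^{d-1}$.
\end{enumerate}
\end{proposition}

Part (b) is established in \cite[Sections 3-5]{BP}; see also \cite[Section 4.3]{BBP3}. Part (a) is \cite[Theorem 1.1]{BP}, which is deduced there from (b). The noise in \cite{BP} carries a factor $\sqrt\epsilon$. The change of variables $x_t\mapsto\sqrt\epsilon\,x_{\sqrt\epsilon t}$ brings \eqref{eq:gsns} to that form with viscosity $\epsilon^{3/2}$, and it affects neither (a) nor (b); see \cite[Remark 1.5]{BP}.

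From now on $N$, $\mathcal K_N$ and $\epsilon$ are as in Proposition \ref{prop:BP}, and $\tau>0$ is fixed.

\section{Separation of nearby trajectories of GSNS}
\label{sec:drift}

In this section, we show that every tangent vector is expanded in the mean, and deduce the drift inequality for pairs of points.

\subsection{Expansion in the mean}
The first lemma is the classical Furstenberg-Khasminskii formula. We include its proof.

\begin{lemma}
\label{lem:FK}
If $\nu$ is a stationary measure of the projective process and $\int|x|\,\dd\nu<+\infty$, then $\int h\,\dd\nu=\lambda$.
\end{lemma}
\begin{proof}
By \eqref{eq:log} and Birkhoff's theorem, $\frac1n\log|(\dd_x\Phi^n_\omega)v|$ converges $\PP\times\nu$-a.s. to a function with mean $\int h\,\dd\nu$. The first marginal of $\nu$ is stationary, so it is $\varrho$. By Proposition \ref{prop:BP}(a), for $\PP\times\varrho$-a.s. $(\omega,x)$ we have $\limsup_n\frac1n\log|(\dd_x\Phi^n_\omega)v|\leq\lambda$ for all $v\in\R^d$, and the vectors with strict inequality form a proper linear subspace. Since $\nu$ is absolutely continuous, the limit equals $\lambda$ almost surely.
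\end{proof}

\begin{lemma}
\label{lem:exp}
For all sufficiently large $T$,
$$\EE\log|(\dd_x\Phi^T_\omega)v|\geq\tfrac12\big(\lambda T-|x|^2\big)\quad\text{for all }(x,v)\in\R^d\times\mathbb S^{d-1}.$$
\end{lemma}
\begin{proof}
Suppose that the inequality fails at times $T_k\to+\infty$ and points $(x^k,v^k)$. Put $a_k=|x^k|^2/T_k$, and let $\nu_k$ be the average over $t\in[0,T_k]$ of the law of $(x_t,v_t)$ started at $(x^k,v^k)$. By \eqref{eq:log} and \eqref{eq:energy},
$$\int h\,\dd\nu_k<\frac{\lambda-a_k}{2},\qquad\int|x|^2\,\dd\nu_k\leq\frac{a_k}{2\epsilon}+C_0.$$
Hence $a_k<\lambda+2C_1\big(1+\sqrt{a_k/(2\epsilon)+C_0}\big)$. So $(a_k)$ is bounded, and the $\nu_k$ have bounded second moments. Along a subsequence, $\nu_k$ converges weakly to a probability measure $\nu$ with finite second moment. As $h$ grows at most linearly, $\int h\,\dd\nu=\lim\int h\,\dd\nu_k\leq\lambda/2$. Running the process for a time $t$ changes $\nu_k$ by at most $2t/T_k$ in total variation, so $\nu$ is stationary by the Feller property. This contradicts Lemma \ref{lem:FK}.
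\end{proof}

\subsection{The drift inequality}
Fix $T=m\tau$, with $m$ an integer so large that Lemma \ref{lem:exp} applies, $e^{-2\epsilon T}\leq1/2$ and $\lambda T/2\geq C_0+2$. Write
$$f^j_\omega=\Phi^{jT}_\omega,\qquad f_\omega=f^1_\omega,\qquad\vartheta=\theta^T.$$
For a nonnegative Borel function $V$ on $\{(x,y):x\neq y\}$, let $PV(x,y)=\EE V(f_\omega x,f_\omega y)$.

\begin{proposition}
\label{prop:drift}
Let $V(x,y)=|x|^2+\log^+(1/|x-y|)$. There are $M_0,R>0$ and $\delta\in(0,1)$ such that $PV\leq V+M_0$ everywhere, and
$$PV(x,y)\leq V(x,y)-1\quad\text{if }|x|>R\text{ or }|x-y|<\delta.$$
\end{proposition}
\begin{proof}
Let $\Delta_{x,y}=\log^+(1/|f_\omega x-f_\omega y|)-\log^+(1/|x-y|)$. By \eqref{eq:energy},
\begin{align}
\label{eq:PV}
(PV-V)(x,y)\leq C_0-\tfrac12|x|^2+\EE\Delta_{x,y}.
\end{align}
By \eqref{eq:log}, $|\Delta_{x,y}|\leq C_1\int_0^T(1+|x_t|)\,\dd t$. So \eqref{eq:energy} gives
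\begin{align}
\label{eq:L2}
\|\Delta_{x,y}\|_{L^2(\PP)}\leq C_1T\big(1+\sqrt{C_0}+|x|\big).
\end{align}
Thus the right side of \eqref{eq:PV} is bounded above, and it tends to $-\infty$ as $|x|\to+\infty$, uniformly in $y$. This gives $M_0$ and $R$.

If no $\delta$ works, there are pairs $(x^k,y^k)$ with $|x^k|\leq R$, $|x^k-y^k|\to0$ and $(PV-V)(x^k,y^k)>-1$. We may assume that $x^k\to x$ and $(y^k-x^k)/|y^k-x^k|\to v$. Since $f_\omega$ is a diffeomorphism, $\Delta_{x^k,y^k}\to-\log|(\dd_xf_\omega)v|$ for every $\omega$. By \eqref{eq:L2} the expectations converge too. Now \eqref{eq:PV} and Lemma \ref{lem:exp} give the contradiction
\[-1\leq C_0-\tfrac12|x|^2-\tfrac12\big(\lambda T-|x|^2\big)\leq-2.\qedhere\]
\end{proof}

\section{Weak-horseshoes from arcs}
\label{sec:weak}

In this section, we find large finite sets of times at which all itineraries occur.

\subsection{Free sets}
Let $U=(U_1,U_2)$ be a pair of disjoint closed balls and let $X\subset\R^d$ be nonempty and closed.

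\begin{definition}
A set $J\subset\Z_+$ is \emph{$(\omega,U)$-free on $X$} if for each $s\in\{1,2\}^J$ there is $x\in X$ with $f^j_\omega x\in U_{s(j)}$ for all $j\in J$. When $X=\R^d$, we just say that $J$ is \emph{$(\omega,U)$-free}.
\end{definition}

Such sets are also called independence sets \cite{KL} or shattered sets. The empty set is free, and subsets of free sets are free.

\begin{lemma}
\label{lem:closed}
A set is $(\omega,U)$-free on $X$ if all its finite subsets are. For finite $J$, the set of $\omega$ such that $J$ is $(\omega,U)$-free on $X$ is closed in $\Omega$.
\end{lemma}
\begin{proof}
The first assertion follows from the compactness of the sets $X\cap(f^j_\omega)^{-1}U_i$. For the second, we may assume that $J$ has an element $j_0$. Let $\omega_k\to\omega$, and let $x^k\in X$ realize a given $s\in\{1,2\}^J$ for $\omega_k$. Along a subsequence, the points $f^{j_0}_{\omega_k}x^k\in U_{s(j_0)}$ converge. By continuity of the inverse flow, so do the $x^k$, and their limit realizes $s$ for $\omega$.
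\end{proof}

An \emph{arc} is a continuous injective map from a nondegenerate compact interval to $\R^d$, and a \emph{subarc} is its restriction to a nondegenerate closed subinterval. We use the same letter for an arc and its image. Let $F^U_n(\omega,\gamma)$ be the number of subsets of $\{0,\dots,n-1\}$ which are $(\omega,U)$-free on the arc $\gamma$. It lies between $1$ and $2^n$, and it is Borel in $\omega$ by Lemma \ref{lem:closed}.

\begin{lemma}
\label{lem:count}
Let $\gamma',\gamma_1,\gamma_2$ be subarcs of $\gamma$. Then
\begin{enumerate}[(a)]
\item $F^U_{n+1}(\omega,\gamma)\geq F^U_n(\vartheta\omega,f_\omega\gamma')$;
\item if $\gamma_1\subset U_1$ and $\gamma_2\subset U_2$, then $F^U_{n+1}(\omega,\gamma)\geq F^U_n(\vartheta\omega,f_\omega\gamma_1)+F^U_n(\vartheta\omega,f_\omega\gamma_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A set $J$ is $(\vartheta\omega,U)$-free on $f_\omega\gamma'$ exactly when $J+1$ is $(\omega,U)$-free on $\gamma'$. This gives (a). For (b), let $\mathcal F_i$ be the family counted by $F^U_n(\vartheta\omega,f_\omega\gamma_i)$. If $J\in\mathcal F_1\cup\mathcal F_2$, then $J+1$ is $(\omega,U)$-free on $\gamma$. If $J\in\mathcal F_1\cap\mathcal F_2$, then so is $\{0\}\cup(J+1)$, because an itinerary $s$ can be realized by a point of $\gamma_{s(0)}$. These sets are distinct, and their number is $|\mathcal F_1\cup\mathcal F_2|+|\mathcal F_1\cap\mathcal F_2|=|\mathcal F_1|+|\mathcal F_2|$.
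\end{proof}

\subsection{Weak-horseshoes}
We use the following variant of the weak-horseshoes of \cite{HL,HZ}.

\begin{definition}
\label{def:weak}
The flow has \emph{weak-horseshoes in the mean} on $U$ if there are $\beta>0$ and Borel maps $\omega\mapsto J_n(\omega)\subset\{0,\dots,n-1\}$ such that $J_n(\omega)$ is always $(\omega,U)$-free, and $\EE|J_n|\geq\beta n$ for infinitely many $n$.
\end{definition}

For an arc $\gamma$ from $x$ to $y$, write $V(\gamma)=V(x,y)$ and $PV(\gamma)=PV(x,y)=\EE V(f_\omega\gamma)$.

\begin{proposition}
\label{prop:ind}
Let $V:\{(x,y):x\neq y\}\to[0,+\infty)$ be Borel, let $M\geq0$, and let $\mathfrak U$ be a finite nonempty family of pairs of disjoint closed balls. Suppose that every arc $\gamma$ has one of the following properties:
\begin{enumerate}[(i)]
\item it has a subarc $\gamma'$ with $PV(\gamma')\leq V(\gamma)-1$;
\item for some $U\in\mathfrak U$, it has subarcs $\gamma_i\subset U_i$ with $PV(\gamma_i)\leq M$, $i=1,2$.
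\end{enumerate}
Then the flow has weak-horseshoes in the mean on some $U\in\mathfrak U$.
\end{proposition}
\begin{proof}
\textbf{Step 1:} There are many free sets. Put $S_n(\omega,\gamma)=\sum_{U\in\mathfrak U}\log F^U_n(\omega,\gamma)$ and $c=\log2/(M+1)$. We prove by induction that
\begin{align}
\label{eq:ind}
\EE S_n(\omega,\gamma)\geq c\big(n-V(\gamma)\big)\quad\text{for every arc }\gamma.
\end{align}
For $n=0$ this holds because $V\geq0$. Assume it for $n$. Since $\vartheta\omega$ has law $\PP$ and is independent of $f_\omega$, Fubini's theorem gives
$$\EE S_n(\vartheta\omega,f_\omega\gamma')\geq c\big(n-PV(\gamma')\big)\quad\text{for every arc }\gamma'.$$
If $\gamma$ has property (i), then Lemma \ref{lem:count}(a) yields
$$\EE S_{n+1}(\omega,\gamma)\geq c\big(n-PV(\gamma')\big)\geq c\big(n+1-V(\gamma)\big).$$
Suppose that $\gamma$ has property (ii). For every $U\in\mathfrak U$, Lemma \ref{lem:count}(a) shows that $F^U_{n+1}(\omega,\gamma)$ is at least the geometric mean of the two numbers $F^U_n(\vartheta\omega,f_\omega\gamma_i)$. For the pair $U$ in (ii), Lemma \ref{lem:count}(b) shows that it is at least twice this mean. Therefore
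$$\EE S_{n+1}(\omega,\gamma)\geq\log2+\frac12\sum_{i=1}^2\EE S_n(\vartheta\omega,f_\omega\gamma_i)\geq\log2+c(n-M)=c(n+1).$$
This proves \eqref{eq:ind}.

\textbf{Step 2:} One of them is large. Fix an arc $\gamma$ and put $a=c/(4|\mathfrak U|)\in(0,1)$. By \eqref{eq:ind}, some $U\in\mathfrak U$ satisfies $\EE\log F^U_n(\omega,\gamma)\geq2an$ for infinitely many $n$. Among the sets counted by $F^U_n(\omega,\gamma)$, let $J_n(\omega)$ be the lexicographically first one of maximal size. It is Borel in $\omega$ by Lemma \ref{lem:closed}, and
$$F^U_n(\omega,\gamma)\,a^{|J_n(\omega)|}\leq\sum_{J\subset\{0,\dots,n-1\}}a^{|J|}=(1+a)^n\leq e^{an}.$$
Taking logarithms and expectations, we get $\EE|J_n|\geq an/\log(1/a)$ for infinitely many $n$.
\end{proof}

\begin{proposition}
\label{prop:weak}
GSNS has weak-horseshoes in the mean on some pair of disjoint closed balls.
\end{proposition}
\begin{proof}
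Take $V,M_0,R,\delta$ from Proposition \ref{prop:drift} and put $r=\delta/14$. Choose a finite $r$-dense subset $Z$ of $\{|x|\leq R+1\}$. Let $\mathfrak U$ consist of all pairs of disjoint closed balls of radius $2r$ with centers in $Z$. We check the hypothesis of Proposition \ref{prop:ind} for an arc $\gamma$ from $x$ to $y$.

If $|x|>R$ or $|x-y|<\delta$, then (i) holds with $\gamma'=\gamma$. Otherwise let $p_1=x$, and let $p_2$ be a point of $\gamma$ with $|p_2-p_1|=7r$. Both points are at distance at least $7r$ from $y$. Let $\gamma_i$ be the subarc which starts at $p_i$ and stops when it first reaches distance $r$ from $p_i$. Choose $z_i\in Z$ with $|z_i-p_i|\leq r$. The closed ball of radius $2r$ about $z_i$ contains $\gamma_i$, and the two balls are disjoint because $|z_1-z_2|\geq5r$. Finally, $PV(\gamma_i)\leq(R+1)^2+\log(1/r)+M_0=:M$. So (ii) holds.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
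\label{sec:proof}

In this section, we pass from finite free sets to an infinite one which has a density. Theorem \ref{thm:main} follows from Proposition \ref{prop:weak} and the next statement.

\begin{proposition}
\label{prop:full}
If the flow has weak-horseshoes in the mean on $U$, then it has full-horseshoes on $U$.
\end{proposition}
\begin{proof}
Identify subsets of $\Z_+$ with points of the compact space $\{0,1\}^{\Z_+}$. On $\Omega\times\{0,1\}^{\Z_+}$ consider the continuous map $\Theta(\omega,J)=(\vartheta\omega,(J-1)\cap\Z_+)$ and the set
$$K=\{(\omega,J):J\text{ is }(\omega,U)\text{-free}\}.$$
The cocycle property gives $\Theta K\subset K$. By Lemma \ref{lem:closed}, the complement of $K$ is the union, over finite $I\subset\Z_+$, of the open sets $\{\omega:I\text{ is not }(\omega,U)\text{-free}\}\times\{J:J\supset I\}$. So $K$ is closed.

Take $\beta$ and $J_n$ from Definition \ref{def:weak}, and consider only those $n$ with $\EE|J_n|\geq\beta n$. Define
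$$\mu_n=\frac1n\sum_{k=0}^{n-1}\int_\Omega\delta_{\Theta^k(\omega,J_n(\omega))}\,\dd\PP(\omega).$$
Then $\mu_n(K)=1$ and $\mu_n\{0\in J\}=\EE|J_n|/n\geq\beta$. Each $\mu_n$ has first marginal $\PP$, so the sequence is tight. Let $\mu$ be a weak limit point. It is $\Theta$-invariant and has first marginal $\PP$. As $K$ and $\{0\in J\}$ are closed, $\mu(K)=1$ and $\mu\{0\in J\}\geq\beta$.

By Birkhoff's theorem for the indicator of $\{0\in J\}$, the density of $J$ exists $\mu$-a.s. and has mean at least $\beta$. Hence the Borel set
$$\{(\omega,J)\in K:\text{the density of }J\text{ exists and is at least }\beta\}$$
has positive $\mu$-measure, and it contains a compact set of positive $\mu$-measure. The projection $\Omega_0$ of this compact set to $\Omega$ is compact, and $\PP(\Omega_0)>0$.

By ergodicity, for $\PP$-a.s. $\omega$ there is $k\geq0$ with $\vartheta^k\omega\in\Omega_0$. So there is a $(\vartheta^k\omega,U)$-free set $J$ with density at least $\beta$. Since $f^k_\omega$ is onto, $J+k$ is $(\omega,U)$-free. Recall that $f^j_\omega=\Phi^{jm\tau}_\omega$. Thus $J(\omega):=\{m(j+k):j\in J\}$ satisfies (a) and (b) of Theorem \ref{thm:main} with $b=\beta/m$.
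\end{proof}

\section{Proof of Theorem \ref{thm:any}}
\label{sec:any}

In this section, we show that the noise can steer any two distinct points into prescribed balls, and then apply Proposition \ref{prop:ind} to a modified function $V$.

\subsection{Control of two points}
The coordinates $q_{\bk}$ identify the complexification of $\R^d$ with $\mathbb C^{\Z^2_{0,N}}$. Denote the standard basis of this space by $(\mathbf 1_{\bk})$. The complex bilinear extension of $B$ satisfies $2B(\mathbf 1_{\bi},\mathbf 1_{\bj})=c_{\bi,\bj}\mathbf 1_{\bi+\bj}$, where the right side is read as $0$ if $\bi+\bj\notin\Z^2_{0,N}$. We need the algebraic result through which Proposition \ref{prop:BP}(b) is proved.

\begin{lemma}[{\cite[Sections 3-5]{BP}; see also \cite[Section 4.3]{BBP3}}]
\label{lem:sl}
For $N\geq392$, the complex Lie algebra generated by the matrices $H^{\bk}=2B(\mathbf 1_{\bk},\cdot)$, $\bk\in\Z^2_{0,N}$, is the algebra $\mathfrak{sl}_d(\mathbb C)$ of all traceless matrices.
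\end{lemma}

The next proof is the scaling and saturation method of geometric control theory (see \cite{AS,GHM}), applied to flow maps in place of single trajectories.

\begin{lemma}
\label{lem:control}
If $x\neq y$ and $O_1,O_2\subset\R^d$ are disjoint nonempty open sets, then $\PP(f_\omega x\in O_1,\ f_\omega y\in O_2)>0$.
\end{lemma}
\begin{proof}
Let $G_t$ be the closure of $\{\Phi^s_\omega:0\leq s\leq t,\ \omega\in\Omega\}$ in $C(\R^d,\R^d)$ for locally uniform convergence, and let $G=\bigcap_{t>0}G_t$. Concatenating noise paths gives $G_s\circ G_t\subset G_{s+t}$. Hence $G$ is closed under composition. Also, if $g_t\in G_{3t}$ and $g_t\to g$ as $t\to0$, then $g\in G$. Let $E$ be the linear space of those $\xi\in\R^d$ for which $G$ contains the translations by all real multiples of $\xi$.

For $\omega(s)=s\eta/t$, the map $\Phi^t_\omega$ is the time-one map of $\dot u=t(B(u,u)-\epsilon Au)+Q\eta$. Letting $t\to0$ shows that $E$ contains the range of $Q$. Next, for $\xi\in E$ and $\kappa>0$, the map $u\mapsto\Phi^t_0(u+\kappa\xi)-\kappa\xi$ belongs to $G_{3t}$, where the subscript $0$ denotes the zero path. It is the time-one map of
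$$\dot u=tB(u+\kappa\xi,u+\kappa\xi)-t\epsilon A(u+\kappa\xi).$$
We let $t\to0$, first with $\kappa=t^{-1/2}$ and then with $\kappa=t^{-1}$. Continuous dependence on parameters gives:
\begin{enumerate}[(1)]
\item $G$ contains the translation by $B(\xi,\xi)$;
\item if $B(\xi,\xi)=0$, then $G$ contains the time-one map of $\dot u=2B(\xi,u)-\epsilon A\xi$, which is affine with linear part $\exp(2B(\xi,\cdot))$.
\end{enumerate}

Let $E_{\bk}\subset\R^d$ be the plane whose complexification is spanned by $\mathbf 1_{\bk}$ and $\mathbf 1_{-\bk}$. Then $B(\xi,\xi)=0$ for $\xi\in E_{\bk}$. Suppose that $E_{\bi},E_{\bj}\subset E$. For $\xi\in E_{\bi}$, $\xi'\in E_{\bj}$ and $s\in\R$, we have $B(\xi+s\xi',\xi+s\xi')=2sB(\xi,\xi')$, so $B(\xi,\xi')\in E$ by (1). Hence the complexification of $E$ contains $c_{\bi,\bj}\mathbf 1_{\pm(\bi+\bj)}$. Thus $E_{\bi+\bj}\subset E$ whenever $c_{\bi,\bj}\neq0$ and $\bi+\bj\in\Z^2_{0,N}$. The range of $Q$ contains $E_{\bk}$ for $\bk\in\mathcal Z^0$, so hypoellipticity gives $E=\R^d$.

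So $G$ contains all translations. By (2), it then contains the one-parameter groups generated by the traceless matrices $B(\xi,\cdot)$, $\xi\in\bigcup_{\bk}E_{\bk}$. The complex span of these matrices contains every $H^{\bk}$, so by Lemma \ref{lem:sl} they generate $\mathfrak{sl}_d(\R)$. Their one-parameter groups therefore generate the connected group $\mathrm{SL}_d(\R)$. It follows that any pair of distinct points can be mapped to any other such pair by an element of $G$.

Choose $g\in G$ with $\Phi^T_0(gx)\in O_1$ and $\Phi^T_0(gy)\in O_2$, and write $g=\lim_k\Phi^{t_k}_{\omega_k}$ with $t_k\to0$. For large $k$, the map $\Phi^{T-t_k}_0\circ\Phi^{t_k}_{\omega_k}$ sends $x$ into $O_1$ and $y$ into $O_2$. This map is $f_\omega$ for the path $\omega_k$ stopped at time $t_k$. So the event in the lemma is a nonempty open subset of $\Omega$, and $\PP$ has full support.
\end{proof}

\subsection{Proof of Theorem \ref{thm:any}}
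Let $U=(U_1,U_2)$ be any pair of disjoint closed balls. Let $O_i$ be the open ball with the same center as $U_i$ and half its radius, and let $r$ be the smaller of the radii of $O_1$ and $O_2$. Take $V,M_0,R,\delta$ from Proposition \ref{prop:drift}. The probability in Lemma \ref{lem:control} is lower semicontinuous in $(x,y)$ by Fatou's lemma. So it is at least some $p>0$ on the compact set $\{|x|\leq R,\ |x-y|=\delta\}$. Put
$$L=\frac{R^2+\log(1/\delta)+M_0+1}{p},\qquad\widetilde V=V+L\,(1-1_{O_1\times O_2}).$$
We check the hypothesis of Proposition \ref{prop:ind} for $\widetilde V$, the family $\mathfrak U=\{U\}$, and an arc $\gamma$ from $x$ to $y$.

Suppose first that $(x,y)\in O_1\times O_2$. Let $\gamma_1$ run from $x$ to the first point of $\gamma$ at distance $r$ from $x$, and let $\gamma_2$ run from the last point of $\gamma$ at distance $r$ from $y$ to $y$. Then $\gamma_i\subset U_i$ and
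$$P\widetilde V(\gamma_i)\leq\max_{z\in U_1\cup U_2}|z|^2+\log^+(1/r)+M_0+L=:M,$$
so (ii) holds.

Suppose now that $(x,y)\notin O_1\times O_2$, so that $\widetilde V(\gamma)=V(\gamma)+L$. If $|x|>R$ or $|x-y|<\delta$, then $P\widetilde V(\gamma)\leq PV(\gamma)+L\leq\widetilde V(\gamma)-1$. Otherwise, let $\gamma'$ be a subarc from $x$ to a point at distance $\delta$ from $x$. Then
$$P\widetilde V(\gamma')\leq R^2+\log(1/\delta)+M_0+L(1-p)=L-1\leq\widetilde V(\gamma)-1.$$
In both cases (i) holds. By Propositions \ref{prop:ind} and \ref{prop:full}, the flow has full-horseshoes on $U$. \qed

\end{document}
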